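\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, hyperref}
\numberwithin{equation}{section}

\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Constr}[equation]{Construction}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Int}{\textnormal{Int}}
\newcommand{\msP}{\mathscr{P}}

\title{An Explicit Integral Equation over the Ring of\\ Integer-valued Polynomials on Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $V$ be a discrete valuation ring with fraction field $K$ and residue field of order $q$, and let $\Int_K(M_n(V))$ be the ring of polynomials over $K$ that preserve the set of $n\times n$ matrices over $V$. For every $n\geq 2$, Peruginelli and Werner constructed a polynomial $F$ that is integral over this ring without belonging to it. Their proof combines a description of the integral closure with a case analysis of the values of $F$ at algebraic elements. We give a short direct proof by showing that $(F^{q^2}-F)^2\in\Int_K(M_n(V))$. The argument has no cases, and uses only polynomial arithmetic and the Cayley--Hamilton theorem. The same equation yields the versions of the theorem for Dedekind domains and for other algebras.

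\medskip
\noindent MSC Primary 13F20; Secondary 13B22
\end{abstract}

\section{Introduction}

Let $D$ be a domain with fraction field $K$, and let $A$ be a torsion-free $D$-algebra. A polynomial over $K$ can be evaluated at an element of $A$ inside $K\otimes_D A$, and the integer-valued polynomials on $A$ form the ring
\[
\Int_K(A)=\{f\in K[x]\mid f(A)\subseteq A\}.
\]
The choice $A=D$ gives the classical ring $\Int(D)$, which is the subject of \cite{CahCha}. For other algebras, see \cite{EvrJoh, Fri13, LopWer, Per, PW14}.

Although $\Int(\Z)$ is integrally closed, Loper and Werner \cite[Sec.\ 4]{LopWer} showed that $\Int_\Q(M_n(\Z))$ is not when $n\geq 2$. The polynomials responsible for such a failure were given a name in \cite{PW16}.

\begin{Def}
An element of $K[x]\setminus\Int_K(A)$ that is integral over $\Int_K(A)$ is \textit{properly integral} over $\Int_K(A)$.
\end{Def}

Evrard and Johnson \cite{EvrJoh} found an explicit example for $2\times 2$ integer matrices. Peruginelli and Werner \cite[Thm.\ 2.2]{PW16} then produced a properly integral polynomial $F$ over $\Int_K(M_n(V))$ for every $n\geq 2$ and every discrete valuation ring (DVR) $V$ with finite residue field $\F_q$. Their theorem is the subject of this note. The mere existence of such polynomials also follows from their later classification \cite[Thms.\ 1.7, 1.9]{PW25}, but for the explicit polynomial $F$ we know of no proof besides the original one.

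That proof starts from the description of the integral closure in \cite[Cor.\ 16]{PW14}, by which it suffices to show that $F(\alpha)$ is integral over $V$ whenever $\alpha$ is integral of degree at most $n$. The elements $\alpha$ are sorted into three classes according to their minimal polynomials. Each class has its own argument, and one of these depends on a divisibility lemma for symmetric polynomials. The proof below needs neither the description of the integral closure, nor the cases, nor symmetric polynomials. We compute two multiples of $F$ modulo an arbitrary characteristic polynomial, and a single division with remainder then shows that $(F^{q^2}-F)^2$ is integer-valued. In particular, we obtain an equation of integral dependence whose degree does not depend on $n$.

Several ingredients come from earlier work. The test matrix in Lemma \ref{not in} and the grouping of the factors of $F$ in Proposition \ref{two congruences} are those of \cite[Lems.\ 2.4, 2.10]{PW16}. The common multiple of all monic polynomials of degree $n$ over $\F_q$ appears in \cite{BCL}, and working modulo characteristic polynomials is the method of \cite{Fri05, Per}. The idea of using finite residue rings to find a monic $\phi$ for which $\phi(f)$ is integer-valued is found in \cite[Thm.\ 13]{PW14}, which follows \cite{LopWer}. What we add is the observation that, modulo any characteristic polynomial, $F$ multiplies a certain ideal with two generators into itself. Deducing integrality from this is the classical determinant trick \cite[Prop.\ 2.4]{AtiMac}, used much as in the computation of maximal orders \cite[Sec.\ 6.1]{Coh}. None of these results is assumed in our proofs.

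Section \ref{local} recalls the construction of $F$ and contains the entire proof of the theorem (Theorem \ref{main}). In Section \ref{global} we pass to Dedekind domains (Theorem \ref{Dedekind}) and to algebras other than matrix rings (Corollary \ref{algebras}). The separate results of \cite[Sec.\ 4]{PW16} on null ideals are not considered here.

\section{The Polynomial and its Integral Equation}\label{local}

Throughout this section, $V$ is a DVR with uniformizer $\pi$, fraction field $K$, and residue field $\F_q$, and $n\geq 2$. Fix a set $S\subseteq V$ of residue representatives with $0\in S$, and put $S^\times=S\setminus\{0\}$.\footnote{Representing the zero class by $0$ is only a convenience. If it is represented by $b_0$, let $S^\times=S\setminus\{b_0\}$, use $b_0I+N$ in Lemma \ref{not in}, and let $a$ run over $S^\times\cup\{0\}$ in Proposition \ref{two congruences}.}

\begin{Constr}[{\cite[Constr.\ 2.1]{PW16}}]\label{constr}
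Let $\msP\subseteq V[x]$ consist of one monic lift of each monic irreducible polynomial over $\F_q$ of degree $2,\ldots,n$. Set
\begin{align*}
\theta(x)&=\prod_{f\in\msP}f(x)^{\lfloor n/\deg f\rfloor},\\
h(x)&=x^{n-1}\prod_{a\in S^\times}(x^n+\pi a),\\
F(x)&=\frac{\theta(x)^q}{\pi^q}\prod_{b\in S}h(x-b).
\end{align*}
\end{Constr}

Note that $\theta$ has no roots mod $\pi$. We will prove \cite[Thm.\ 2.2]{PW16} in the following more precise form.

\begin{Thm}\label{main}
The ring $\Int_K(M_n(V))$ contains $(F^{q^2}-F)^2$ but does not contain $F$. Hence, $F$ is properly integral over $\Int_K(M_n(V))$.
\end{Thm}

We begin with the negative assertion, which can be read off from one coefficient of $F$.

\begin{Lem}\label{not in}
Let $N$ be the $n\times n$ matrix with ones on the superdiagonal and zeros elsewhere. Then, $F(N)\notin M_n(V)$.
\end{Lem}
\begin{proof}
The upper right entry of $F(N)$ is the coefficient of $x^{n-1}$ in $F$, namely
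\[
\frac{\theta(0)^q}{\pi^q}\prod_{a\in S^\times}(\pi a)\prod_{b\in S^\times}h(-b).
\]
Here $\theta(0)$ is a unit, and so is each $h(-b)$, because $h\equiv x^{nq-1}$ mod $\pi$. Thus, the entry has valuation $(q-1)-q=-1$.
\end{proof}

For the positive assertion, let $w(x)=\prod_{b\in S}(x-b)$. A polynomial over $\F_q$ that vanishes on $\F_q$ is divisible by the reduction of $w$. Therefore,
\begin{equation}\label{vanishing}
\text{if $u\in V[x]$ and $u(b)\in\pi V$ for all $b\in S$, then $u\in wV[x]+\pi V[x]$.}
\end{equation}
The next proposition describes what happens when $\pi$ and $w$ are multiplied by $F$. Congruences mod $\chi$ are always taken in $K[x]$, and congruences modulo powers of $\pi$ are taken in $V[x]$.

\begin{Prop}\label{two congruences}
Let $\chi\in V[x]$ be monic of degree $n$. Then, there exist $r,s,t\in V[x]$ such that
\[
\pi F\equiv wr\qquad\text{and}\qquad wF\equiv wt+\pi s\pmod{\chi}.
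\]
\end{Prop}
\begin{proof}
For $a\in S$, let $f_a=\theta\prod_{b\in S}\big((x-b)^n+\pi a\big)$, so that $f_0=\theta w^n$. Regrouping the factors of $F$ gives
\begin{equation}\label{products}
\pi F=\theta w^{n-1}\prod_{a\in S^\times}\frac{f_a}{\pi}\qquad\text{and}\qquad wF=\prod_{a\in S}\frac{f_a}{\pi}.
\end{equation}
Expanding the product that defines $f_a$, we find
\begin{equation}\label{expansion}
f_a\equiv f_0+\pi a e\pmod{\pi^2},\qquad\text{where } e=\theta\sum_{b\in S}\ \prod_{b'\in S\setminus\{b\}}(x-b')^n.
\end{equation}
For each $b\in S$, the value $e(b)=\theta(b)\prod_{b'\neq b}(b-b')^n$ is a unit.

Modulo $\pi$, an irreducible polynomial of degree $d\leq n$ divides $\chi$ at most $\lfloor n/d\rfloor$ times, and it divides $f_0=\theta w^n$ exactly that many times. So, $f_0=\chi k+\pi g_0$ for some $k,g_0\in V[x]$. By \eqref{expansion}, for every $a\in S$ we can write
\[
f_a=\chi k+\pi g_a,\qquad\text{with } g_a\in V[x] \text{ and } g_a\equiv g_0+ae \pmod{\pi}.
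\]
For fixed $b\in S$, the elements $g_0(b)+ae(b)$ with $a\in S$ run through all residues mod $\pi$, including $0$. By \eqref{vanishing}, $\prod_{a\in S}g_a=wt+\pi s$ for some $s,t\in V[x]$. Since $f_a/\pi\equiv g_a$ mod $\chi$, both congruences now follow from \eqref{products}, with $r=\theta w^{n-2}\prod_{a\in S^\times}g_a$.
\end{proof}

These two congruences give a quadratic equation for $F$ mod $\chi$. Its coefficients vary with $\chi$, but the finiteness of the residue field lets us remove that dependence.

\begin{Lem}\label{criterion}
Let $f\in K[x]$ and $\chi,r,s,t\in V[x]$ satisfy $\pi f\equiv wr$ and $wf\equiv wt+\pi s$ mod $\chi$. Then, $(f^{q^2}-f)^2\in V[x]+\chi K[x]$.
\end{Lem}
\begin{proof}
Modulo $\chi$, we have $\pi f^2\equiv rwf\equiv rwt+\pi rs\equiv \pi tf+\pi rs$. Hence,
\begin{equation}\label{quadratic}
f^2-tf-rs\equiv 0\pmod{\chi}.
\end{equation}
In $V[x][Y]$, divide $(Y^{q^2}-Y)^2$ by the monic polynomial $Y^2-tY-rs$, and call the remainder $uY+v$, where $u,v\in V[x]$. By \eqref{quadratic},
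\[
(f^{q^2}-f)^2\equiv uf+v\pmod{\chi}.
\]
Every monic quadratic over $\F_q$ splits over $\F_{q^2}$, and therefore divides $(Y^{q^2}-Y)^2$. So, the remainder vanishes when we set $x=b\in S$ and reduce mod $\pi$. By \eqref{vanishing}, $u\in wV[x]+\pi V[x]$. Both $wf$ and $\pi f$ are congruent mod $\chi$ to elements of $V[x]$, so the same is true of $uf+v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G=(F^{q^2}-F)^2$, and let $C\in M_n(V)$ have characteristic polynomial $\chi$. Proposition \ref{two congruences} and Lemma \ref{criterion} give $G\in V[x]+\chi K[x]$. Since $\chi(C)=0$, we get $G(C)\in V[C]\subseteq M_n(V)$. Thus, $F$ is a root of the monic polynomial $(Y^{q^2}-Y)^2-G$, whose coefficients lie in $\Int_K(M_n(V))$. By Lemma \ref{not in}, $F$ is not in this ring.
\end{proof}

\begin{Rem}
The degree of the equation can be lowered. The proof of Lemma \ref{criterion} works for any polynomial in $V[Y]$ that, over $\F_q$, leaves a constant remainder on division by each of the quadratics that occur. One such polynomial is $(Y^q-Y)^2$. Indeed, it is divisible by every reducible quadratic, and at the roots $\beta\neq\beta^q$ of an irreducible quadratic it takes the same value $(\beta^q-\beta)^2$. Hence,
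\[
(F^q-F)^2\in\Int_K(M_n(V)).
\]
If $n\geq 3$, then $w$ divides the polynomial $r$ found in Proposition \ref{two congruences}. Only the quadratics $Y(Y-\tau)$ with $\tau\in\F_q$ then occur, and so $F(F^q-F)\in\Int_K(M_n(V))$.
\end{Rem}

\section{Dedekind Domains and Other Algebras}\label{global}

Now, let $D$ be a Dedekind domain with fraction field $K$, and let $P$ be a nonzero prime of $D$ of finite index $q$. Let $n\geq 2$, and let $F$ be given by Construction \ref{constr} for $V=D_P$. With an explicit equation at hand, the global theorem \cite[Thm.\ 3.3]{PW16} is a matter of clearing the denominators away from $P$.

\begin{Thm}\label{Dedekind}
There exists $c\in D\setminus P$ such that $cF\in D_Q[x]$ for every maximal ideal $Q\neq P$. For any such $c$, the polynomial $cF$ is properly integral over $\Int_K(M_n(D))$. If $P=\pi D$ and the representatives in Construction \ref{constr} are chosen in $D$ and $D[x]$, then $c=1$ is allowed.
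\end{Thm}
\begin{proof}
Choose a nonzero $d\in D$ with $dF\in D[x]$, write $dD=P^mJ$ with $J\not\subseteq P$, and take $c\in J\setminus P$. For $Q\neq P$, we have $c\in JD_Q=dD_Q$, so $cF\in D_Q[x]$. In the situation of the last assertion, $F\in D[1/\pi][x]\subseteq D_Q[x]$ already.

Let $G=((cF)^{q^2}-cF)^2$. Multiplying the congruences of Proposition \ref{two congruences} by $c$ shows that Lemma \ref{criterion} applies to $cF$. Thus,
\begin{equation}\label{global G}
G\in D_P[x]+\chi K[x]\quad\text{for every monic $\chi\in D[x]$ of degree $n$.}
\end{equation}
Also, $G\in D_Q[x]$ for $Q\neq P$. So, for $C\in M_n(D)$, the entries of $G(C)$ lie in the localization of $D$ at every maximal ideal, and hence in $D$. Therefore, $G\in\Int_K(M_n(D))$, and $cF$ is integral over this ring. Since $c$ is a unit of $D_P$, Lemma \ref{not in} gives $cF(N)\notin M_n(D)$.
\end{proof}

In particular, $\Int_K(M_n(D))$ is not integrally closed \cite[Cor.\ 3.4]{PW16}. Only two properties of $M_n(D)$ were used: its elements satisfy monic equations of degree $n$, and it contains the matrix $N$. An approximation to $N$ modulo $P^2$ serves equally well.

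\begin{Cor}\label{algebras}
Let $A$ be a torsion-free $D$-algebra in which every element is a root of a monic polynomial of degree $n$ over $D$. Assume that some $\alpha\in A$ satisfies $\alpha^n\in P^2A$ and $\alpha^{n-1}\notin PA$. Then, with $c$ as in Theorem \ref{Dedekind}, the polynomial $cF$ is properly integral over $\Int_K(A)$.
\end{Cor}
\begin{proof}
Keep $G$ as in the previous proof. By \eqref{global G}, $G(A)\subseteq A_P$, and clearly $G(A)\subseteq A_Q$ for $Q\neq P$. A torsion-free module is the intersection of its localizations at maximal ideals, so $G\in\Int_K(A)$ and $cF$ is integral over $\Int_K(A)$.

Since $x^n$ divides $f_0$, we have $f_0(\alpha)\in\pi^2A_P$. By \eqref{expansion}, $f_a(\alpha)/\pi\in ae(\alpha)+\pi A_P$. Then, \eqref{products} gives
\[
\pi F(\alpha)\in \alpha^{n-1}z(\alpha)+\pi A_P,\qquad\text{where } z=\theta\cdot(w/x)^{n-1}\prod_{a\in S^\times}(ae)\in V[x].
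\]
In $A_P/\pi A_P=A/PA$, the element $\alpha^{n-1}z(\alpha)$ equals $z(0)\alpha^{n-1}$, which is nonzero because $z(0)$ is a unit. Hence, $F(\alpha)\notin A_P$, and $cF(\alpha)\notin A$.
\end{proof}

If $A/P^2A\cong M_n(D/P^2)$ as $D$-algebras, then any lift of $N$ can be used as $\alpha$. Since $q\geq 2$, this covers the hypothesis $A/P^qA\cong M_n(D/P^q)$ of \cite[Cor.\ 3.5]{PW16}.

\begin{Ex}
As in \cite[Ex.\ 3.6]{PW16}, let $D=\Z$ and let $A$ be the ring of Lipschitz or of Hurwitz quaternions. Every element of $A$ satisfies a monic quadratic over $\Z$. The element $\alpha=\mathbf{i}+2\mathbf{j}+2\mathbf{k}$ has $\alpha^2=-9$ and $\alpha\notin 3A$. So, the polynomial $F$ built with $n=2$, $\pi=3$, and integer representatives is properly integral over $\Int_\Q(A)$. Explicitly, $F(\alpha)\notin A$, while $(F^9-F)^2\in\Int_\Q(A)$.
\end{Ex}

\end{document}
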